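\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,stmaryrd,enumerate,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exas}[thm]{Examples}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\lb}{\lambda\beta}
\newcommand{\lbe}{\lambda\beta\eta}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\Lp}{\Lambda^{+}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\mM}{\mathsf{M}}
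\newcommand{\mN}{\mathsf{N}}
\newcommand{\mZ}{\mathsf{Z}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\pP}{\mathtt{P}}
\newcommand{\Null}{\varnothing}
\newcommand{\Load}{\mathtt{Load}\,}
\newcommand{\Call}{\mathtt{Call}\,}
\newcommand{\App}[3]{#3\leftarrow\mathtt{App}(#1,#2)}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\at}{\mathbin{@}}
\newcommand{\rr}{\twoheadrightarrow}
\newcommand{\rh}{\to_{\mathsf h}}
\newcommand{\rrh}{\twoheadrightarrow_{\mathsf h}}
\newcommand{\rw}{\to_{w}}
\newcommand{\rrw}{\twoheadrightarrow_{w}}
\newcommand{\cv}{=_{\beta\delta}}
\newcommand{\rb}{\mathrm{t}}
\newcommand{\Int}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{The $\lambda$-Theory of Addressing Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addressing machines compute by manipulating the addresses of other machines. Della Penna, Intrigila and Manzonetto used them to build a model of the untyped $\lambda$-calculus, by means of an infinitary rule akin to the $\omega$-rule. Their construction depends on an arbitrary bijection between machines and addresses. They conjectured that the theory of the model does not, and asked for a description of this theory.

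We prove that, for every bijection, the theory is exactly $\beta$-conversion. We also prove that the extensional and sensible variants of the model, whose consistency was left open, have theories $\lbe$ and $\cH$, and that their combination has theory $\cH\eta$. Finally, we consider quotients by arbitrary $\lambda$-theories. Every $\lambda$-theory is obtained exactly when each machine can reach only finitely many addresses, and a counterexample shows that this hypothesis cannot be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

Every model of the $\lambda$-calculus induces a $\lambda$-theory, which records the programs that the model identifies. This theory contains $\beta$-conversion, and usually much more. One source of additional equations is the requirement that two abstractions be equal as soon as they agree on all elements of the model. In the open term model this requirement is harmless, because abstractions can be compared on a fresh variable. When no fresh element is available the situation is different. Plotkin exhibited two inconvertible terms that agree on all closed arguments~\cite{Plo74}. The $\omega$-rule, which identifies all such pairs, generates a $\Pi^1_1$-complete theory, as shown by Intrigila and Statman~\cite{IS09}.

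In~\cite{DIM22}, Della Penna, Intrigila and Manzonetto constructed a $\lambda$-model $\cS$ out of \emph{addressing machines}. Such a machine reads addresses from a tape, applies them to one another, and passes control to the machine stored at one of them. Machines and addresses are matched by a bijection, the \emph{address table map} (ATM), on which no condition is imposed. The model is a quotient of the set of addresses, and its definition uses a rule with infinitely many premises: two machines waiting for an input are identified if they agree on every address. The main theorem of~\cite{DIM22} states that $\cS$ is a $\lambda$-model; it is also shown there that its theory is consistent, and neither extensional nor sensible. Section~6 of that paper conjectures that the theory is independent of the ATM and asks for its characterization. It also proposes an extensional and a sensible variant of $\cS$, leaving their non-triviality open.

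In this article we settle these questions. For \emph{every} ATM, the theory of $\cS$ is the least $\lambda$-theory $\lb$. Likewise, the two variants and their combination induce the least extensional, the least sensible, and the least extensional sensible $\lambda$-theory.

The difficulty comes from the freedom in the choice of the ATM. There are infinitely many \emph{indeterminate} machines, which behave like variables, so one would like to compare two machines on a fresh indeterminate. However, an ATM may contain infinite chains of references, and a single machine may give access to all addresses. Nothing is fresh for such a machine. It is not $\lambda$-definable, but it may occur in the middle of a derivation between two definable machines. We shall see that, over a suitable $\lambda$-theory, it does create new equations between pure $\lambda$-terms. To exclude this over $\lb$, we compare machines only through computations whose result is a finite term without addresses. A fresh indeterminate is then needed only for that result, and it always exists.

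\subsection*{Contents}
Sections~\ref{sec:pre} and~\ref{sec:am} recall the necessary material and define the four models. In Section~\ref{sec:rb} we read machines back as terms of a $\lambda$-calculus with constants. In Section~\ref{sec:main} we introduce an observational equivalence on these terms and determine the four theories (Theorem~\ref{thm:main}). The argument rests on a context lemma, whose proof occupies Section~\ref{sec:ctx}. Section~\ref{sec:atm} examines what does depend on the ATM. If each address leads to finitely many others, then every $\lambda$-theory $\cT$ is the theory of the corresponding quotient of $\cS$ (Theorem~\ref{thm:finitary}). Without this hypothesis the statement is false, even for a computable ATM and a recursively enumerable $\cT$ (Theorem~\ref{thm:counter}). Along the way we obtain $2^{\aleph_0}$ non-isomorphic $\lambda$-models having one generator and theory $\lb$ (Corollary~\ref{cor:onegen}).

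\subsection*{Related works}
The closest earlier result is the consistency proof in~\cite[\S5]{DIM22}, which adapts Barendregt's ordinal analysis of the $\omega$-rule~\cite{Bar71}. It shows that reducing to a given indeterminate is invariant under the equivalence defining $\cS$. We borrow from it the idea of exchanging two terms when they reach head position, but we observe arbitrary terms and need no ordinals. Later work extends the machines with arithmetic and types, and obtains a fully abstract model of PCF~\cite{IMM22,IMM25}. To our knowledge, the questions on the untyped model have remained open. Our context lemma belongs to the tradition of Milner~\cite{Mil77} and Abramsky and Ong~\cite{AO93}, where the observation is a ground value or termination.

Whether $\lb$ is the theory of a non-syntactical model, for instance a Scott-continuous one, is a well-known problem (see~\cite{BMS09}). We make no claim about it: $\cS$ is defined by inference rules, and our proof exploits its closeness to a term model.

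\section{Preliminaries}\label{sec:pre}

\subsection{Lambda theories and lambda models}
Our reference for the $\lambda$-calculus is~\cite{Bar84}. We write $\Lambda$ for the set of pure $\lambda$-terms, taken up to $\alpha$-conversion, and $\Lambda(A)$ for the terms that may contain constants $\hat a$ with $a\in A$. We use the combinators
\[
\bI=\lambda x.x,\quad \mathbf 1=\lambda xy.xy,\quad \bK=\lambda xy.x,\quad \bF=\lambda xy.y,\quad \Om=(\lambda x.xx)(\lambda x.xx).
\]
A \emph{$\lambda$-theory} is an equivalence on $\Lambda$ that contains $=_\beta$ and is compatible with application and abstraction. Every $\lambda$-theory is closed under substitution. The least one is $\lb$, and the least one equating $\mathbf 1$ and $\bI$ is $\lbe$. A term is \emph{unsolvable} if it has no head normal form. The theory $\cH$ is generated by equating all closed unsolvable terms, and $\cH\eta$ is generated by $\cH$ and $\lbe$. Both equate all unsolvable terms, and neither equates a solvable term with an unsolvable one~\cite[Ch.~16]{Bar84}.

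\begin{defi}\label{def:model}
A \emph{(syntactic) $\lambda$-model} is a set $A$ with a binary operation $\cdot$ and an interpretation $\Int M_\rho\in A$, for $M\in\Lambda(A)$ and valuations $\rho$, such that:
\begin{enumerate}[(i)]
\item $\Int x_\rho=\rho(x)$, $\Int{\hat a}_\rho=a$ and $\Int{MN}_\rho=\Int M_\rho\cdot\Int N_\rho$;
\item $\Int{\lambda x.M}_\rho\cdot a=\Int M_{\rho[x:=a]}$;
\item $\Int M_\rho$ only depends on the restriction of $\rho$ to $\FV(M)$;
\item if $\Int M_{\rho[x:=a]}=\Int N_{\rho[x:=a]}$ for all $a\in A$, then $\Int{\lambda x.M}_\rho=\Int{\lambda x.N}_\rho$.
\end{enumerate}
Its \emph{theory}, denoted $\Th(-)$, consists of the pairs of pure terms having the same interpretation under every valuation.
\end{defi}

The theory of a model is a $\lambda$-theory. Since a $\lambda$-theory is determined by its closed equations, we may compare theories on closed terms only.

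\subsection{A criterion for confluence}
Given a reduction $\to$, we write $\rr$ for its reflexive and transitive closure. We use the Hindley--Rosen Lemma in the following form.

\begin{lem}[{\cite[3.3.5 and 3.3.6]{Bar84}}]\label{lem:HR}
Let $\to_1$ and $\to_2$ be confluent. Suppose that whenever $M\to_1M_1$ and $M\to_2M_2$, there is an $N$ such that $M_1\rr_2N$ and either $M_2\to_1N$ or $M_2=N$. Then ${\to_1}\cup{\to_2}$ is confluent.
\end{lem}

\section{Addressing Machines and Their Models}\label{sec:am}

\subsection{Machines and addresses}
We recall the definitions of~\cite[\S2]{DIM22}. Let $\Ad$ be a countably infinite set of \emph{addresses}, and let $\Null\notin\Ad$ denote the content of an uninitialized register.

\begin{defi}\
\begin{enumerate}[(i)]
\item A \emph{program} $\pP$ consists of a list of instructions $\Load i$, then a list of instructions $\App ijk$, then at most one instruction $\Call i$. The empty program is denoted by $\varepsilon$.
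\item A \emph{machine} is a triple $\mM=\tup{\vec R,\pP,T}$. Here $\vec R=R_0,\dots,R_{r-1}$ are registers with values in $\Ad\cup\{\Null\}$, and the \emph{tape} $T$ is a finite list of addresses. The program must be \emph{valid}: each register that it reads exists and is initialized by the time it is read. Writing to a non-existing register, whose index is displayed as ``$-$'', has no effect.
\item We write $\mM\at T'$ for the machine obtained by appending $T'$ to the tape of $\mM$.
\item An \emph{address table map} (ATM) is a bijection $\#$ from the set of machines to $\Ad$. It induces the \emph{application} $a\cdot b=\#(\#^{-1}(a)\at[b])$.
\item Machines are executed by the following deterministic rules:
\begin{align*}
\tup{\vec R,\Load i;\pP,a::T}&\rh\tup{\vec R[R_i:=a],\pP,T},\\
\tup{\vec R,\App ijk;\pP,T}&\rh\tup{\vec R[R_k:=R_i\cdot R_j],\pP,T},\\
\tup{\vec R,\Call i,T}&\rh\#^{-1}(R_i)\at T.
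\end{align*}
\item A machine $\tup{\vec R,\Load i;\pP,[]}$ is \emph{stuck}. The \emph{indeterminates} are the machines $\mx_n=\tup{\Null^{n+1},\varepsilon,[]}$, for $n\in\nat$.
\end{enumerate}
\end{defi}

Until Section~\ref{sec:atm} the ATM is fixed and arbitrary. In particular, it need not be computable, and it may contain cycles and infinite chains of references.

\begin{defi}[{\cite[\S4]{DIM22}}]
For $M\in\Lambda(\Ad)$ with free variables among $\vec x=x_1,\dots,x_n$, the machine $|M|_{\vec x}$ is defined by:
\begin{align*}
|x_i|_{\vec x}&=\tup{\Null,(\Load-)^{i-1};\Load0;(\Load-)^{n-i};\Call0,[]},\\
|\hat a|_{\vec x}&=\tup{a,(\Load-)^n;\Call0,[]},\\
|MN|_{\vec x}&=\tup{\Null^n,\#|M|_{\vec x},\#|N|_{\vec x},\Null,\mathtt{Apply}_n,[]},\\
|\lambda y.M|_{\vec x}&=|M|_{\vec x,y}.
\end{align*}
The program $\mathtt{Apply}_n$ loads $R_0,\dots,R_{n-1}$, replaces $R_n$ by $R_n\cdot R_0\cdots R_{n-1}$ and $R_{n+1}$ by $R_{n+1}\cdot R_0\cdots R_{n-1}$, stores $R_n\cdot R_{n+1}$ in $R_{n+2}$, and calls $R_{n+2}$. We omit $\vec x$ when $n=0$.
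\end{defi}

In the first clause we have corrected a misprint: the exponent $n-i$, needed for the machine to read $n$ arguments, appears as $n-i-1$ in~\cite{DIM22}.

\subsection{Four models}
The sensible variant of $\cS$ is only described informally in~\cite[\S6]{DIM22}, in terms of non-termination on indeterminates. We make it precise as follows.

\begin{defi}
A machine \emph{halts} if it reduces to a machine with empty program. A machine $\mM$ is \emph{solvable} if $\mM\at[\#\mx_{n_1},\dots,\#\mx_{n_k}]$ halts for some $k\ge0$ and $n_1,\dots,n_k$. Otherwise it is \emph{unsolvable}.
\end{defi}

Getting stuck does not count as halting. This is necessary to capture unsolvable terms such as $\mathbf{YK}$, which consume any number of arguments.

Given an equivalence $\simeq$ on $\Ad$, write $\mM\equiv\mN$ for $\#\mM\simeq\#\mN$. Write $\mM=_\simeq\mN$ if $\mN$ is obtained from $\mM$ by replacing the addresses in its registers and tape by $\simeq$-equivalent ones. Consider the following rules:
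\begin{gather*}
\frac{\mM\rrh\mZ=_\simeq\mN}{\mM\equiv\mN}\ (\text{red})
\qquad
\frac{\mM,\mN\text{ reduce to stuck machines}\quad\forall a.\ \mM\at[a]\equiv\mN\at[a]}{\mM\equiv\mN}\ (\text{\ae})
\\[1ex]
\frac{\forall a.\ \mM\at[a]\equiv\mN\at[a]}{\mM\equiv\mN}\ (\text{ext})
\qquad
\frac{\mM,\mN\text{ unsolvable}}{\mM\equiv\mN}\ (\text{uns})
\end{gather*}

\begin{defi}
A congruence $\simeq$ on $(\Ad,\cdot)$ is \emph{admissible} if it is closed under (red) and (\ae). We interpret terms in $\Ad/{\simeq}$ by letting $\Int M_\rho$ be the class of $\#(|M|_{\vec x}\at[\rho(x_1),\dots,\rho(x_n)])$, computed on representatives.
\end{defi}

It is proved in~\cite[\S4]{DIM22} that the least equivalence closed under (red) and (\ae) is a congruence, and that its quotient $\cS$ is a $\lambda$-model under this interpretation. These are the only results of that paper that we use.

\begin{lem}\label{lem:quot}
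If $\simeq$ is admissible, then $\Ad/{\simeq}$ is a (possibly trivial) $\lambda$-model.
\end{lem}

\begin{proof}
The structure $\Ad/{\simeq}$ is a quotient of $\cS$. In $\cS$, the element $\Int M_\rho$ is obtained by applying the interpretation of a closed pure term to the constants of $M$ and the values of its free variables. Hence the interpretation passes to the quotient, together with conditions (i)--(iii) of Definition~\ref{def:model}. The machine $|\lambda y.M|_{x_1,\dots,x_n}$ has an empty tape and at least $n+1$ instructions $\mathtt{Load}$, so it gets stuck on $n$ arguments. Thus (iv) follows from (\ae).
\end{proof}

\begin{defi}
The $\lambda$-models $\cS^{\mathrm e}$, $\cS^{\mathrm u}$ and $\cS^{\mathrm{eu}}$ are the quotients of $\Ad$ by the least admissible congruence closed under (ext), under (uns), and under both rules, respectively.
\end{defi}

\section{Admissible Congruences via Read-Back}\label{sec:rb}

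To bound the theories of these models from above, we need a supply of admissible congruences. We obtain them from a calculus in which dereferencing an address is a reduction step. A machine is then always represented by a finite term, whatever the ATM.

\subsection{A calculus with addresses}

\begin{defi}
The set $\Lp$ is generated by the grammar
\[
M,N::=x\mid\hat a\mid c_r\mid\lambda x.M\mid MN\qquad(a\in\Ad,\ r\in\nat).
\]
The $\hat a$ are \emph{address constants}. The $c_r$ are \emph{inert constants}, and $c,c'$ range over them. Variables and constants are called \emph{atoms}. A term is \emph{address-free} if it contains no address constant.
\end{defi}

We apply $\lambda$-theories to address-free terms by regarding inert constants as additional variables that are never bound.

\begin{defi}[Read-back]\
\begin{enumerate}[(i)]
\item Let $\vec E=E_0,\dots,E_{r-1}$ be terms and let $\pP$ read only registers of index less than $r$. Define:
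\begin{align*}
\rb(\Load i;\pP,\vec E)&=\lambda y.\rb(\pP,\vec E[i:=y]),&\rb(\Call i,\vec E)&=E_i,\\
\rb(\App ijk;\pP,\vec E)&=\rb(\pP,\vec E[k:=E_iE_j]),&\rb(\varepsilon,\vec E)&=c_r.
\end{align*}
Here $y$ is fresh, and updates at indices $\ge r$ are ignored.
\item For $\mM=\tup{\vec R,\pP,[a_1,\dots,a_n]}$, put $\rb(\mM)=\rb(\pP,\vec E)\,\hat a_1\cdots\hat a_n$, where $E_i=\hat a$ if $R_i=a$, and $E_i=\bI$ if $R_i=\Null$. This term is closed. We write $t_a$ for $\rb(\#^{-1}(a))$.
\item The reduction $\to$ on $\Lp$ is the compatible closure of $(\beta)$ and of the rules
\[
\hat a\to t_a\qquad(a\in\Ad).\tag{$\delta$}
\]
The associated conversion is denoted by $\cv$.
\item \emph{Weak head reduction} is given by $(\lambda x.M)N\vec L\rw M[N/x]\vec L$ and $\hat a\vec L\rw t_a\vec L$.
\item A \emph{head normal form} (hnf) is a term $\lambda\vec y.h\vec N$, where $h$ is a variable or an inert constant. A term \emph{has an hnf} if it reduces to one.
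\end{enumerate}
\end{defi}

By induction on $\pP$, the operation $\rb(\pP,-)$ commutes with substitution. The relation $\rw$ is deterministic, and it is preserved by substitution and by adding arguments.

\begin{exas}\
\begin{enumerate}[(i)]
\item We have $\rb(\tup{\Null,\Load0;\Load-;\Call0,[]})=\bK$ and $\rb(\mx_n)=c_{n+1}$.
\item If $a_n=\#\tup{a_{n+1},\Call0,[]}$ for all $n$, then $\hat a_0\to\hat a_1\to\cdots$, and $\hat a_0$ has no hnf.
\end{enumerate}
\end{exas}

The next two lemmas extend familiar properties of $\beta$-reduction to $\Lp$. For standardization we follow Kashima's method~\cite{Kas00}.

\begin{lem}\label{lem:std}\
\begin{enumerate}[(i)]
\item The reduction $\to$ is confluent.
\item If $M\rr N$, then one of the following holds:
\begin{itemize}
\item $N$ is an atom and $M\rrw N$;
\item $N=\lambda y.N_1$ and $M\rrw\lambda y.M_1$, with $M_1\rr N_1$;
\item $N=N_1N_2$ and $M\rrw M_1M_2$, with $M_1\rr N_1$ and $M_2\rr N_2$.
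\end{itemize}
\item If $M\rr hN_1\cdots N_k$ for an atom $h$, then $M\rrw hM_1\cdots M_k$ for some $\vec M$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Distinct $\delta$-redexes are disjoint, so $\to_\delta$ is confluent. Suppose that $M\to_\beta M_1$ and $M\to_\delta M_2$. Contracting the same $\beta$-redex in $M_2$ gives the term obtained from $M_1$ by contracting all copies of the $\delta$-redex. So Lemma~\ref{lem:HR} applies.

(ii) Define $M\rightsquigarrow N$ inductively by the three displayed clauses, with $M_i\rightsquigarrow N_i$ in place of $M_i\rr N_i$. This relation is reflexive and contained in $\rr$, and $M\rrw M'\rightsquigarrow N$ entails $M\rightsquigarrow N$. By induction on $M\rightsquigarrow N$, it follows that $M\rightsquigarrow N$ and $M'\rightsquigarrow N'$ entail $M[M'/x]\rightsquigarrow N[N'/x]$.

It remains to show that $M\rightsquigarrow N\to N'$ entails $M\rightsquigarrow N'$. We use induction on $N$. Steps below the root are handled by the induction hypothesis. For a $\delta$-step at the root, $M\rrw\hat a\rw t_a=N'$. For a $\beta$-step at the root, $N=(\lambda x.N_0)N_2$ and $M\rrw(\lambda x.M_0)M_2$ with $M_i\rightsquigarrow N_i$. Hence $M\rrw M_0[M_2/x]\rightsquigarrow N'$.

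(iii) By induction on $k$, using (ii).
\end{proof}

\begin{lem}\label{lem:hnf}\
\begin{enumerate}[(i)]
\item Having an hnf is invariant under $\cv$.
\item If $M$ has no hnf, then neither have $\lambda y.M$, $M[N/y]$ and $MN$.
\item If $M$ has an hnf, then so have $M[c/y]$ and $Mc$.
\item If $M$ is closed and has an hnf, then for each $c$ we have $Mc\cdots c\rrw c'\vec N$, for some $c'$, some $\vec N$ and a suitable number of copies of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By confluence, since the reducts of an hnf are hnfs.

(ii) The claim on $\lambda y.M$ is clear. Call \emph{head step} a weak head step performed under the initial abstractions of a term. By Lemma~\ref{lem:std}(ii),(iii), a term has no hnf exactly when its sequence of head steps is infinite. Head steps are preserved by substitution, which settles $M[N/y]$. If $M$ has an infinite weak head reduction, so has $MN$. Otherwise $M\rrw\lambda y.M_1$ where $M_1$ has no hnf, and $MN\rr M_1[N/y]$.

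(iii) Immediate from the shape of an hnf.

(iv) A closed hnf with $m$ initial abstractions, applied to $m$ copies of $c$, reduces to a term headed by an inert constant. Conclude by Lemma~\ref{lem:std}(iii).
\end{proof}

\subsection{Properties of the read-back}

\begin{lem}\label{lem:rb}\
\begin{enumerate}[(i)]
\item $\widehat{a\cdot b}\cv\hat a\,\hat b$.
\item If $\mM\rh\mN$, then $\rb(\mM)\cv\rb(\mN)$. If $\mM$ is stuck, then $\rb(\mM)$ is an abstraction.
\item $\rb(|M|_{\vec x})\cv\lambda\vec x.M$, for $M\in\Lambda(\Ad)$.
\item Every closed term of $\Lp$ is convertible to an address constant.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Both sides reduce to $t_a\hat b$.

(ii) A $\mathtt{Load}$ step is matched by a $\beta$-step. An $\mathtt{App}$ step replaces some subterms $\hat a\,\hat b$ by $\widehat{a\cdot b}$, so (i) applies. A $\mathtt{Call}$ step is matched by a $\delta$-step on the head constant. The second claim holds by definition.

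(iii) By induction on $M$. Variables, constants and abstractions are immediate. For $p=\#|M|_{\vec x}$ and $q=\#|N|_{\vec x}$ we have $\rb(|MN|_{\vec x})=\lambda\vec x.\hat p\,\vec x\,(\hat q\,\vec x)$. By the induction hypothesis, this is convertible to $\lambda\vec x.MN$.

(iv) We have $c_r\cv\hat a$ for $a=\#\tup{\Null^r,\varepsilon,[]}$. So each closed term is convertible to a closed $M\in\Lambda(\Ad)$, and then to the constant of $\#|M|$ by (iii).
\end{proof}

\begin{lem}\label{lem:solv}
A machine $\mM$ is solvable if and only if $\rb(\mM)$ has an hnf.
\end{lem}

\begin{proof}
Call \emph{combination} a term $E$ built from address constants by application. Evaluating it in $(\Ad,\cdot)$ gives an address $\mathrm{ev}(E)$; put $\mM_E=\#^{-1}(\mathrm{ev}(E))$. We claim that $\mM_E$ halts if and only if $E\rrw c\vec N$ for some $c$ and $\vec N$.

Say that $\rb(\pP,\vec E)\,\vec G$ \emph{displays} $\tup{\vec R,\pP,T}$ if $\vec E$ has one entry for each register, $E_i$ is a combination evaluating to $R_i$ whenever $R_i\ne\Null$, and $\vec G$ is a list of combinations evaluating to $T$. A combination $E=\hat a\vec G$ reduces in one weak head step to $t_a\vec G$, which displays $\mM_E$. Each $\mathtt{Load}$ step of the machine is then matched by one weak head step of the displaying term, and each $\mathtt{App}$ step leaves that term unchanged. We arrive at one of three situations:
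\begin{itemize}
\item the machine is stuck, and the term is an abstraction;
\item the program is empty, and the term is headed by an inert constant;
\item the program is $\Call i$, the term is a combination $E'$, and the machine moves to $\mM_{E'}$.
\end{itemize}
In the last case we repeat the argument with $E'$. If this happens forever, both reductions are infinite. As both are deterministic, the claim follows.

Now let $E$ be the constant of $\#\mM$ applied to those of $\#\mx_{n_1},\dots,\#\mx_{n_k}$. Then $\mM_E=\mM\at[\#\mx_{n_1},\dots,\#\mx_{n_k}]$ and $E\rr\rb(\mM)c_{n_1+1}\cdots c_{n_k+1}$. If $\mM_E$ halts, then $E$ has an hnf, and so has $\rb(\mM)$ by Lemma~\ref{lem:hnf}(i),(ii). Conversely, if $\rb(\mM)$ has an hnf, then some such $E$ satisfies $E\rrw c\vec N$ by Lemmas~\ref{lem:hnf}(iv) and~\ref{lem:std}(iii).
\end{proof}

\begin{defi}
A \emph{term congruence} is an equivalence $\doteq$ on the closed terms of $\Lp$ that contains $\cv$ and is compatible with application. It is \emph{$\omega$-closed} if, for all closed $A$ and $B$,
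\[
(AZ\doteq BZ\text{ for all closed }Z\in\Lp)\quad\Rightarrow\quad A\doteq B.
\]
It is \emph{weakly $\omega$-closed} if this holds whenever $A$ and $B$ are convertible to abstractions.
\end{defi}

\begin{prop}\label{prop:transfer}
Let $\doteq$ be a weakly $\omega$-closed term congruence. Put $a\simeq b$ whenever $\hat a\doteq\hat b$.
\begin{enumerate}[(i)]
\item The relation $\simeq$ is an admissible congruence.
\item If $\doteq$ is $\omega$-closed, then $\simeq$ is closed under \textup{(ext)}.
\item For closed pure terms $M,N$, we have $\#|M|\simeq\#|N|$ if and only if $M\doteq N$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:rb}(i), $\simeq$ is a congruence. Moreover, $\mM\equiv\mN$ is equivalent to $\rb(\mM)\doteq\rb(\mN)$.

Suppose that $\mM\rrh\mZ=_\simeq\mN$. By Lemma~\ref{lem:rb}(ii), $\rb(\mM)\cv\rb(\mZ)$. Abstracting over the contents of the initialized registers and of the tape, we find a closed $D$ with $\rb(\mZ)\cv D\hat a_1\cdots\hat a_k$ and $\rb(\mN)\cv D\hat b_1\cdots\hat b_k$, where $a_i\simeq b_i$. This proves (red).

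Suppose that $\mM\at[a]\equiv\mN\at[a]$ for all $a$, that is, $\rb(\mM)\hat a\doteq\rb(\mN)\hat a$. By Lemma~\ref{lem:rb}(iv), $\rb(\mM)Z\doteq\rb(\mN)Z$ for all closed $Z$. This gives (ii). It also gives (\ae), since the read-back of a machine that gets stuck is convertible to an abstraction. Finally, (iii) follows from Lemma~\ref{lem:rb}(iii).
\end{proof}

\section{Lambda Theories via Observational Equivalence}\label{sec:main}

We treat the four models together. Throughout this section and the next, fix $\cT\in\{\lb,\lbe,\cH,\cH\eta\}$ and put
\[
\cU=\begin{cases}\emptyset,&\text{if }\cT\in\{\lb,\lbe\},\\
\{M\in\Lp\mid M\text{ has no hnf}\},&\text{if }\cT\in\{\cH,\cH\eta\}.\end{cases}
\]

\subsection{Conversion up to unsolvable terms}
We first identify the terms of $\cU$, following the usual treatment of meaningless terms~\cite{KOV99}. When $\cU=\emptyset$, the relation $\approx$ below is the identity and $\sim$ is just $\cv$.

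\begin{defi}\
\begin{enumerate}[(i)]
\item Let $\approx$ be the least relation on $\Lp$ that contains $\cU\times\cU$ and is closed under the following \emph{structural rules}: $h\approx h$ for every atom $h$; if $M\approx N$ then $\lambda y.M\approx\lambda y.N$; if $M_1\approx N_1$ and $M_2\approx N_2$ then $M_1M_2\approx N_1N_2$.
\item Write $M\sim N$ if $M\rr M'$, $N\rr N'$ and $M'\approx N'$, for some $M'$ and $N'$.
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:sim}\
\begin{enumerate}[(i)]
\item If $M\approx N$ and $M'\approx N'$, then $M[M'/x]\approx N[N'/x]$.
\item If $M\approx N$ and $M\rr M'$, then $N\rr N'$ for some $N'$ with $M'\approx N'$.
\item The relation $\approx$ is an equivalence, and $\cU$ is a union of $\approx$-classes.
\item The relation $\sim$ is an equivalence containing $\cv$. It is compatible with application, abstraction and substitution, and $\cU$ is a union of $\sim$-classes.
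\item If $P\sim Q$ and both terms are address-free, then $P=_\cT Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By induction on $M\approx N$, since $\cU$ is closed under substitution.

(ii) It suffices to treat one step $M\to M'$, by induction on $M\approx N$. If $M,N\in\cU$, then $M'\in\cU$ and we take $N'=N$. For the structural rules, the only case that is not immediate from the induction hypothesis is a root step with $M=(\lambda x.M_0)M_2$, $N=N_1N_2$, $\lambda x.M_0\approx N_1$ and $M_2\approx N_2$. If $\lambda x.M_0$ and $N_1$ lie in $\cU$, so do $M$ and $N$, and we conclude as before. Otherwise $N_1=\lambda x.N_0$ with $M_0\approx N_0$, and we take $N'=N_0[N_2/x]$ by (i).

(iii) Reflexivity and symmetry are clear. Suppose that $M\approx N$ and $M\rr H=\lambda\vec y.h\vec L$, an hnf. By (ii), $N\rr N'$ with $H\approx N'$. No subterm on the path from the root of $H$ to $h$ lies in $\cU$, so $N'$ is an hnf too. Hence $\approx$ preserves membership in $\cU$. For transitivity, let $M\approx N\approx L$ and use induction on $N$. If $N\in\cU$, then $M,L\in\cU$. Otherwise both derivations end with the same structural rule, and the induction hypothesis applies.

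(iv) Transitivity follows from confluence, (ii) and (iii). The other claims follow from the corresponding properties of $\rr$ and $\approx$.

(v) The reducts of an address-free term are address-free $\beta$-reducts. The address-free terms of $\cU$, if any, are unsolvable and are equated by $\cT$.
\end{proof}

\subsection{Observing address-free terms}
We regard an address-free term, modulo $\cT$, as a possible outcome of a computation. It is not required to have a normal form.

\begin{defi}\
\begin{enumerate}[(i)]
\item For an address-free $P$, write $M\Downarrow P$ if $M\sim Q=_\cT P$ for some address-free $Q$. In this case we say that $M$ \emph{has a value}.
\item Closed terms $M,N$ are \emph{observationally equivalent}, written $M\cong N$, if for all closed $D\in\Lp$ and all address-free $P$ we have
\[
DM\Downarrow P\iff DN\Downarrow P.
\]
\end{enumerate}
\end{defi}

\begin{lem}\label{lem:obs}\
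\begin{enumerate}[(i)]
\item If $M\Downarrow P$ and $M\Downarrow Q$, then $P=_\cT Q$.
\item If $M\Downarrow P$ and $N\Downarrow Q$, then $MN\Downarrow PQ$, $\lambda y.M\Downarrow\lambda y.P$ and $M[c/y]\Downarrow P[c/y]$.
\item The relation $\cong$ is a term congruence, and it contains $\sim$ on closed terms.
\item If $M\cong N$, then $M\Downarrow P$ entails $N\Downarrow P$, and $M\in\cU$ entails $N\in\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
Items (i) and (ii), and the inclusion in (iii), follow from Lemma~\ref{lem:sim}(iv),(v). For compatibility with application, replace $D$ by $\lambda x.D(xL)$ or $\lambda x.D(Lx)$. For the first part of (iv), take $D=\bI$. For the second, assume that $\cT$ is $\cH$ or $\cH\eta$. An address-free $Q$ satisfies $Q=_\cT\Om$ exactly when it is unsolvable. Therefore $M\in\cU$ is equivalent to $M\Downarrow\Om$.
\end{proof}

The following is the central property of $\cong$. We prove it in Section~\ref{sec:ctx}.

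\begin{lem}[Context Lemma]\label{lem:ctx}
The term congruence $\cong$ is weakly $\omega$-closed. If $\cT$ is $\lbe$ or $\cH\eta$, then it is $\omega$-closed.
\end{lem}

\begin{thm}\label{thm:main}
For every address table map,
\[
\Th(\cS)=\lb,\qquad\Th(\cS^{\mathrm e})=\lbe,\qquad\Th(\cS^{\mathrm u})=\cH,\qquad\Th(\cS^{\mathrm{eu}})=\cH\eta.
\]
In particular, the four models are non-trivial and their theories do not depend on the ATM.
\end{thm}

\begin{proof}
Let $\cS'$ be one of the four models, and let $\cT$ be the theory claimed for it.

We first check that $\cT\subseteq\Th(\cS')$. By Lemma~\ref{lem:quot}, $\Th(\cS')$ is a $\lambda$-theory. The interpretations of $\mathbf 1$ and $\bI$ agree on any two arguments, so they are equal in the presence of (ext). If $M$ is closed and unsolvable, then $|M|$ is unsolvable by Lemmas~\ref{lem:rb}(iii) and~\ref{lem:solv}. So all such terms are equated in the presence of (uns).

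Conversely, put $a\simeq b$ whenever $\hat a\cong\hat b$. By Lemma~\ref{lem:ctx} and Proposition~\ref{prop:transfer}, $\simeq$ is admissible, and it is closed under (ext) when $\cT$ is $\lbe$ or $\cH\eta$. When $\cT$ is $\cH$ or $\cH\eta$, the read-backs of two unsolvable machines lie in $\cU$ by Lemma~\ref{lem:solv}. They are therefore related by $\sim$, hence by $\cong$, so $\simeq$ is closed under (uns). In all cases, $\simeq$ contains the congruence defining $\cS'$.

Now let $M,N$ be closed pure terms that are equal in $\cS'$. Then $\#|M|\simeq\#|N|$, so $M\cong N$. Since $M\Downarrow M$, we get $N\Downarrow M$. Since also $N\Downarrow N$, Lemma~\ref{lem:obs}(i) gives $M=_\cT N$.
\end{proof}

\section{Proof of the Context Lemma}\label{sec:ctx}

\subsection{Fresh constants}
The reducts of a single term may, between them, contain every inert constant. So we cannot in general choose a constant that is fresh for a computation. The next lemma avoids this problem in two stages. An arbitrary constant suffices to show that a value \emph{exists}. A second constant, fresh for that value, then determines it.

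\begin{lem}\label{lem:fresh}\
\begin{enumerate}[(i)]
\item If $M[c/y]$ has a value, then so has $M$.
\item If $Mc$ has a value, then so has $M$.
\item If $M[c/y]\Downarrow P[c/y]$ for every inert constant $c$, then $M\Downarrow P$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a term \emph{clean} if each occurrence of an address constant in it lies within a subterm belonging to $\cU$. A term is clean exactly when it is $\approx$-related to an address-free term: in one direction replace its maximal subterms in $\cU$ by $\Om$, and in the other use induction on $\approx$. Hence a term has a value if and only if it has a clean reduct.

(i) Substituting $c$ for $y$ creates no redex. So a clean reduct of $M[c/y]$ has the form $M'[c/y]$ with $M\rr M'$. The terms $M'$ and $M'[c/y]$ have their address constants at the same positions. Moreover, $L[c/y]\in\cU$ entails $L\in\cU$ by Lemma~\ref{lem:hnf}(iii). Thus $M'$ is clean.

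(ii) If $M\rr\lambda y.M_1$, then $M_1[c/y]$ has a value. By (i) so has $M_1$, hence also $M$. If $M$ reduces to no abstraction, a clean reduct of $Mc$ has the form $M'c$ with $M\rr M'$. When $M'c\in\cU$, we have $M'\in\cU$ by Lemma~\ref{lem:hnf}(iii). Otherwise all subterms of $M'c$ belonging to $\cU$ lie in $M'$. In both cases $M'$ is clean.

(iii) By (i), $M\Downarrow Q$ for some $Q$. Choose $c$ occurring in neither $P$ nor $Q$. By Lemma~\ref{lem:obs}(i),(ii), $Q[c/y]=_\cT P[c/y]$. Replacing $c$ by $y$ gives $Q=_\cT P$.
\end{proof}

\subsection{Exchanging terms in head position}
For the rest of the section, fix closed terms $A,B$ such that
\begin{equation}\label{eq:hyp}
AZ\cong BZ\quad\text{for all closed }Z\in\Lp.
\end{equation}
If $\cT$ is $\lb$ or $\cH$, assume moreover that $A$ and $B$ are convertible to abstractions. These assumptions are symmetric in $A$ and $B$, so the two terms may be interchanged in each lemma below. Our goal is $A\cong B$.

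A \emph{context} is a term $X\in\Lp$ with no free variable other than a distinguished variable $\xi$. We write $X[A]$ for $X[A/\xi]$. We begin with the context $\xi$ itself.

\begin{lem}\label{lem:empty}
If $A\Downarrow P$, then $B\Downarrow P$.
\end{lem}

\begin{proof}
For every $c$ we have $Ac\Downarrow Pc$, whence $Bc\Downarrow Pc$ by~\eqref{eq:hyp}. By Lemma~\ref{lem:fresh}(ii), $B\Downarrow Q$ for some $Q$. Taking $c$ in neither $P$ nor $Q$, we get $Qc=_\cT Pc$. So $\lambda y.Qy=_\cT\lambda y.Py$ for a fresh $y$.

If $\cT$ contains $\lbe$, this yields $Q=_\cT P$. Otherwise $A\cv\lambda y.Ay$, so $A\Downarrow\lambda y.Py$ and $P=_\cT\lambda y.Py$. Similarly $Q=_\cT\lambda y.Qy$, and again $Q=_\cT P$.
\end{proof}

Weak head reduction does not enter abstractions. Therefore, when a copy of $A$ reaches head position, its arguments are closed and~\eqref{eq:hyp} is applicable.

\begin{lem}\label{lem:exchange}
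Let $X$ be a context with $X[A]\rrw N$. There is a context $Y$ such that $X[B]\cong Y[B]$ and one of the following holds:
\begin{enumerate}[(a)]
\item $Y=\xi$ and $X[A]\rrw A$;
\item $Y[A]=N$ and $Y$ is not of the form $\xi Y_1\cdots Y_k$, for any $k\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on the length of the reduction. If $X=\xi$, take $Y=\xi$.

If $X=\xi X_1\cdots X_k$ with $k\ge1$, put $X'=AX_1\cdots X_k$. Then $X'[A]=X[A]$. By~\eqref{eq:hyp} with $Z=X_1[B]$, and compatibility with application, $X'[B]\cong X[B]$. So we may replace $X$ by $X'$ without changing the reduction.

As $A$ is closed, we may thus assume that $X=HX_1\cdots X_k$, where $k\ge0$ and $H$ is a constant or an abstraction. If the reduction is empty, take $Y=X$. Otherwise its first step is the instance $X[A]\rw X''[A]$ of a step $X\rw X''$. Then $X[B]\rw X''[B]$, and we apply the induction hypothesis to $X''$.
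\end{proof}

\begin{lem}\label{lem:unsolv}
For every context $X$, we have $X[A]\in\cU$ if and only if $X[B]\in\cU$.
\end{lem}

\begin{proof}
Assume that $\cT$ is $\cH$ or $\cH\eta$, the other cases being trivial. By symmetry, it is enough to show that if $X[A]$ has an hnf, so has $X[B]$. By Lemma~\ref{lem:hnf}(iv), $X[A]c\cdots c\rrw c'\vec N$. Applying Lemma~\ref{lem:exchange} to the context $Xc\cdots c$, we obtain $Y$ with $X[B]c\cdots c\cong Y[B]$.

In case (a), $A$ is convertible to $c'\vec N$, so $Ac$ has an hnf. By~\eqref{eq:hyp} and Lemma~\ref{lem:obs}(iv), so has $Bc$, hence also $B=Y[B]$. In case (b), $Y$ must have the form $c'\vec Y$, so $Y[B]$ is an hnf. In both cases $X[B]c\cdots c$ has an hnf by Lemma~\ref{lem:obs}(iv), and so has $X[B]$ by Lemma~\ref{lem:hnf}(ii).
\end{proof}

We can now treat arbitrary contexts. The induction is on the term being observed.

\begin{prop}\label{prop:key}
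Let $X$ be a context and let $P$ be address-free. If $X[A]\rr N\approx P$, then $X[B]\Downarrow P$.
\end{prop}

\begin{proof}
By induction on the size of $P$, where every atom has size $1$.

If $N,P\in\cU$, then $X[A]\in\cU$. By Lemma~\ref{lem:unsolv}, $X[B]\in\cU$, so $X[B]\approx P$ and we are done.

Otherwise $N\approx P$ is obtained by a structural rule. Let $X[A]\rrw M$ be the weak head reduction provided by Lemma~\ref{lem:std}(ii) for $X[A]\rr N$. Let $Y$ be the context that Lemma~\ref{lem:exchange} associates with it. Since $X[B]\cong Y[B]$, it suffices to prove $Y[B]\Downarrow P$.

In case (a) of that lemma, $A\cv X[A]\sim P$. So $Y[B]=B\Downarrow P$ by Lemma~\ref{lem:empty}. In case (b), $Y[A]=M$ and $Y\ne\xi$, so $Y$ has the same outermost constructor as $M$. We distinguish three cases.

Case $P$ is an atom. Then $Y=M=N=P$, and $Y[B]=P$.

Case $P=P_1P_2$. Then $N=N_1N_2$ and $Y=Y_1Y_2$, with $Y_i[A]\rr N_i\approx P_i$. The induction hypothesis gives $Y_i[B]\Downarrow P_i$ for $i=1,2$, whence $Y[B]\Downarrow P$.

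Case $P=\lambda y.P_1$. Then $N=\lambda y.N_1$ and $Y=\lambda y.Y_1$, with $y\neq\xi$ and $Y_1[A/\xi]\rr N_1\approx P_1$. For every inert constant $c$, the term $Y_1[c/y]$ is a context, and
\[
(Y_1[c/y])[A]\rr N_1[c/y]\approx P_1[c/y].
\]
The term $P_1[c/y]$ is address-free and smaller than $P$. By the induction hypothesis,
\[
Y_1[B/\xi][c/y]\Downarrow P_1[c/y]\qquad\text{for every }c.
\]
Lemma~\ref{lem:fresh}(iii) gives $Y_1[B/\xi]\Downarrow P_1$, whence $Y[B]\Downarrow P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ctx}]
Let $D$ be closed and suppose that $DA\Downarrow P$. By definition, $DA\rr N\approx Q$ for some address-free $Q$ with $Q=_\cT P$. Proposition~\ref{prop:key}, applied to the context $D\xi$, gives $DB\Downarrow Q$, and so $DB\Downarrow P$. The converse holds by symmetry. Therefore $A\cong B$.
\end{proof}

\section{Arbitrary Theories and the Role of the Address Table}\label{sec:atm}

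It is natural to ask whether Theorem~\ref{thm:main} extends to all $\lambda$-theories.

\begin{defi}
Given any $\lambda$-theory $\cT$, let $\cS_\cT$ be the quotient of $\Ad$ by the least admissible congruence that identifies $\#|M|$ and $\#|N|$ for all closed terms with $M=_\cT N$.
\end{defi}

By Lemma~\ref{lem:quot}, $\cS_\cT$ is a $\lambda$-model with $\cT\subseteq\Th(\cS_\cT)$. Equality holds, for every ATM, for the four theories of Theorem~\ref{thm:main}, since the corresponding model is a quotient of $\cS_\cT$. We show that in general the answer depends on the ATM.

\subsection{Finitary address tables}

\begin{defi}
An address $a$ \emph{refers to} $b$ if $b$ occurs in a register or on the tape of $\#^{-1}(a)$. An ATM is \emph{finitary} if, from each address, only finitely many addresses can be reached by following references.
\end{defi}

\begin{rem}
Finitary ATMs exist, and for $\Ad=\nat$ they can be chosen computable. Enumerate the machines. At stage $n$, give the address $n$ to the first machine that has no address yet and only contains addresses smaller than $n$. There is always a candidate, because infinitely many machines contain no address, and each machine is eventually chosen.
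\end{rem}

\begin{thm}\label{thm:finitary}
If the ATM is finitary, then $\Th(\cS_\cT)=\cT$ for every $\lambda$-theory $\cT$.
\end{thm}

\begin{proof}
For $F\subseteq\Ad$, let $=_F$ be the least compatible equivalence on $\Lp$ containing $\beta$-conversion, the closed equations of $\cT$, and the equations $\hat a=t_a$ for $a\in F$.

\emph{Claim.} Let $F$ be closed under references, and let $M,N$ only contain addresses from $F$. Then $M=_\Ad N$ entails $M=_FN$.

A derivation of $M=_\Ad N$ uses the equation $\hat b=t_b$ for finitely many addresses $b_1,\dots,b_k$ outside $F$. By the multiple fixed point theorem~\cite[\S6.5]{Bar84}, there are closed $Z_1,\dots,Z_k\in\Lp$ such that
\[
Z_i=_\beta t_{b_i}[Z_1/\hat b_1,\dots,Z_k/\hat b_k]\qquad(1\le i\le k).
\]
Replace the $\hat b_i$ by the $Z_i$ throughout the derivation. This affects neither $M$ and $N$ nor the equations for $a\in F$, and it turns the equations for the $b_i$ into $\beta$-conversions. The claim follows.

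Taking $F=\emptyset$ and reading constants as variables, we see that $=_\Ad$ coincides with $\cT$ on pure terms. By Proposition~\ref{prop:transfer}, it remains to show that $=_\Ad$ is weakly $\omega$-closed.

Let $A,B$ be closed and convertible to abstractions, with $AZ=_\Ad BZ$ for all closed $Z$. Let $F$ consist of the addresses in $A$ and $B$ and of those reachable from them. As $F$ is finite, some $c$ occurs neither in $A,B$ nor in any $t_a$ with $a\in F$. By the claim, $Ac=_FBc$. Replacing $c$ by a fresh variable $y$ in this derivation gives $Ay=_FBy$. Hence $A=_\Ad\lambda y.Ay=_\Ad\lambda y.By=_\Ad B$.
\end{proof}

\subsection{Enumerating address tables}
We turn to ATMs in which one machine gives access to all addresses. Put $\pi_n(M)=M\bF\cdots\bF\bK$, with $n$ copies of $\bF$. This term selects the $n$-th entry of a stream encoded by nested pairs. We use the same notation for elements of a $\lambda$-model.

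\begin{lem}\label{lem:enum}
Let $(a_n)_{n\in\nat}$ be a sequence of addresses, and let $k\ne f$ be addresses. There are an ATM with $\#|\bK|=k$ and $\#|\bF|=f$, and an address $u$, such that $\pi_n(u)\simeq a_n$ for every $n$ and every admissible congruence $\simeq$.
\end{lem}

\begin{proof}
Choose distinct addresses $u_0,u_1,\dots$, different from $k$ and $f$, leaving infinitely many addresses unused. Assign $k$ to $|\bK|$, assign $f$ to $|\bF|$, and assign $u_n$ to the machine
\[
\tup{\Null,a_n,u_{n+1},\ \Load0;\App010;\App020;\Call0,\ []}.
\]
The machines $|\bK|$ and $|\bF|$ contain no address, so this assignment is not circular. All these machines are distinct, and infinitely many machines remain, so it extends to an ATM. By (red), $u_n\cdot b\simeq b\cdot a_n\cdot u_{n+1}$ for all $b$. Hence $u_n\cdot f\simeq u_{n+1}$ and $u_n\cdot k\simeq a_n$. Take $u=u_0$.
\end{proof}

We call such an ATM \emph{enumerating} if the sequence $(a_n)$ lists all of $\Ad$. For $\Ad=\nat$ and $a_n=n$, the construction can be carried out computably.

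\begin{cor}\label{cor:onegen}
As the ATM varies, the models $\cS$ include $2^{\aleph_0}$ pairwise non-isomorphic $\lambda$-models, each having theory $\lb$ and generated, as a combinatory algebra, by one element.
\end{cor}

\begin{proof}
Given $W\subseteq\nat$, put $a_{2n}=k$ if $n\in W$ and $a_{2n}=f$ otherwise, and let $(a_{2n+1})$ list $\Ad$. The resulting model $\cS$ is generated by the class of $u$, and it has theory $\lb$ by Theorem~\ref{thm:main}. Say that a $\lambda$-model \emph{represents} the sets $\{n\mid\pi_{2n}(d)=\Int\bK\}$, where $d$ ranges over its elements. Our model represents $W$. A countable model represents countably many sets, and isomorphic models represent the same ones. So there are $2^{\aleph_0}$ isomorphism classes.
\end{proof}

The generator cannot be dispensed with: by Plotkin's counterexample, the closed terms modulo $\beta$-conversion do not form a $\lambda$-model~\cite{Plo74}, \cite[\S20.1]{Bar84}.

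We finally show that an enumerating ATM can force new equations between pure terms. The example is inspired by Jacopini's separation of extensionality from the $\omega$-rule, as presented in the addenda to~\cite{Bar71}. To handle the repeated variable in its axioms we use conditional linearization~\cite{Vri99}.

\begin{thm}\label{thm:counter}
Let $\cT_*$ be the $\lambda$-theory generated by the following equations, where $e$ is a variable:
\[
\Om\,\bK\,e\,(\pi_n(e))=\Om\quad(n\in\nat),\qquad\qquad\Om\,\bF\,(\lambda z.\Om\,\bK\,e\,z)=\Om.
\]
Then $\cT_*$ is recursively enumerable and contained in $\cH$. The equation
\begin{equation}\label{eq:new}
\Om\,\bF\,(\lambda z.\Om)=\Om
\end{equation}
does not belong to $\cT_*$. It holds in $\cS_{\cT_*}$ for every enumerating ATM, and fails in $\cS_{\cT_*}$ for every finitary ATM.
\end{thm}

\begin{proof}
The axioms form a decidable set of equations between unsolvable terms, which gives the first claim.

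Take an enumerating ATM, and let $\rho(e)$ be the class of $u$. Every element of $\cS_{\cT_*}$ has the form $\Int{\pi_n(e)}_\rho$. By the first family of axioms and Definition~\ref{def:model}(iv), $\Int{\lambda z.\Om\bK ez}_\rho=\Int{\lambda z.\Om}_\rho$. The last axiom now gives~\eqref{eq:new}.

By Theorem~\ref{thm:finitary}, it remains to show that $\cT_*$ does not contain~\eqref{eq:new}. Let $\to_*$ be the compatible closure, on pure terms, of the rules
\begin{align*}
\Om\bK MN&\to\Om,&&\text{if }N=_\cH\pi_n(M)\text{ for some }n,\\
\Om\bF(\lambda z.\Om\bK Mz)&\to\Om,&&\text{if }z\notin\FV(M).
\end{align*}
We call $M$ and $N$ the \emph{parameters} of the redex. The conversion generated by $\to_\beta$ and $\to_*$ contains $\cT_*$. Both reductions are valid in $\cH$ and create no free variables. Therefore a $*$-redex remains a $*$-redex under substitution and under reduction of its parameters.

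A $*$-redex properly contained in another one lies within a parameter. Indeed, the only other candidate is the subterm $\Om\bK Mz$ in the second rule. For it to be a redex we would need $z=_\cH\pi_n(M)$ with $z\notin\FV(M)$, contradicting the consistency of $\cH$. So after contracting the inner one of two nested $*$-redexes, the outer one still contracts to $\Om$. Hence the reflexive closure of $\to_*$ has the diamond property, and $\to_*$ is confluent.

Next, compare a $\beta$-step and a $*$-step from the same term. Disjoint steps commute. A $\beta$-redex inside a $*$-redex either lies within a parameter or is one of the displayed copies of $\Om$, which reduces to itself. In both cases the $*$-redex survives and contracts to $\Om$. A $*$-redex inside a $\beta$-redex $(\lambda x.P)Q$ lies within $P$ or $Q$. The diagram then closes with one $\beta$-step on one side, and by contracting the copies of the $*$-redex on the other. By Lemma~\ref{lem:HR}, ${\to_\beta}\cup{\to_*}$ is confluent.

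Each side of~\eqref{eq:new} reduces only to itself. The two sides are thus not convertible.
\end{proof}

\section{Conclusions and Further Works}

We have shown that two $\lambda$-terms are equal in the model of addressing machines exactly when they are $\beta$-convertible, for every address table map. This proves the conjecture of~\cite{DIM22}. The extensional and sensible variants likewise validate only the equations they are designed to validate. The infinitary rules thus have no additional effect on pure terms in these four models. By contrast, the closures of $\lb$ and $\cH$ under the ordinary $\omega$-rule are $\Pi^1_1$-complete~\cite{IS09,IS06}.

The conjecture was motivated in~\cite{DIM22} by the observation that infinite chains of references are not $\lambda$-definable. Theorem~\ref{thm:counter} shows that this alone does not make them harmless: over other theories they do produce new equations between definable elements. Some property of the base theory is needed, and in our proof it is supplied by confluence and standardization.

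We leave open the characterization of the $\lambda$-theories $\cT$ satisfying $\Th(\cS_\cT)=\cT$ for every ATM. We also do not know whether there are a consistent $\cT$ and an ATM for which $\cS_\cT$ is trivial.

\end{document}
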